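\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand\FF{\mathbf{F}}
\newcommand\MM{\mathbb{M}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sO{\mathscr{O}}
\newcommand\sT{\mathscr{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
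\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\op{\mathrm{op}}
\newcommand\id{\mathrm{id}}
\newcommand\und[1]{\underline{#1}}
\DeclareMathOperator\Psh{Psh}
\DeclareMathOperator\PP{P}
\DeclareMathOperator\Seg{Seg}
\DeclareMathOperator\CSeg{CSeg}
\DeclareMathOperator\Mon{Mon}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Cat{Cat}
\DeclareMathOperator\sCat{sCat}
\DeclareMathOperator\sSet{sSet}
\DeclareMathOperator\sOp{sOp}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\Span{Span}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Eq{Eq}
\DeclareMathOperator\cosk{cosk}
\DeclareMathOperator\el{el}
\DeclareMathOperator*\colim{colim}
\newcommand\sopc[1]{\operatorname{sOp}^{\mathrm{col}}_{#1}}

\title{Rectification of parametrized and equivariant operads}
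\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
We show that Marc's model structure on simplicial coloured $\MM$-operads exists for every $\FF$-multicategory $\MM$. We prove his conjecture that it presents complete $\MM$-Segal spaces whenever the target functor of $\MM$ is a right fibration, and we show that this condition cannot be removed. We deduce that simplicial parametrized operads model the parametrized $\infty$-operads of Nardin and Shah, and that the equivariant simplicial operads of Bonventre and Pereira model $G$-$\infty$-operads.
\end{quote}
\tableofcontents

\section{Introduction}

Every $\infty$-operad can be presented by a simplicial coloured operad. More precisely, the model category of simplicial coloured operads of Cisinski and Moerdijk \cite{CM} and Robertson \cite{Rob} has the same homotopy theory as Lurie's $\infty$-operads. This is the outcome of a chain of comparisons through dendroidal sets, due to Cisinski and Moerdijk \cite{CM}, Barwick \cite{Bar}, and Chu, Haugseng and Heuts \cite{CHH}.

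Equivariant operads also come in a strict and in a homotopy coherent form. On the strict side, there are the $G$-operads with graph equivalences of Blumberg and Hill \cite{BH}, whose coloured version was developed by Bonventre and Pereira \cite{BP2} and compared by them with equivariant dendroidal sets \cite{BP3}. On the coherent side, there are the parametrized $\infty$-operads of Nardin and Shah \cite{NS}. The two sides are expected to agree.

With this problem in view, Marc \cite{Mar} attached a category $\sopc{\MM}$ of simplicial coloured $\MM$-operads to every \emph{$\FF$-multicategory} $\MM$. Symmetric, non-symmetric and parametrized operads are examples. His main theorem equips $\sopc{\MM}$ with a model structure when $\MM$ is \emph{target right fibrant}, meaning that the target functor of $\MM$ is a right fibration and that its composition functor is an isofibration. He also defined an $\infty$-category $\CSeg_{\MM}$ of complete $\MM$-Segal spaces and conjectured that it is the localization of $\sopc{\MM}$ at the weak equivalences \cite[Conjecture 5.7]{Mar}.

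\subsection{Main results}

We first remove the hypothesis from Marc's theorem.

\begin{thmintro}[Theorem \ref{thm:model}]\label{A}
Let $\MM$ be any $\FF$-multicategory. There is a right proper combinatorial model structure on $\sopc{\MM}$ with the fully faithful and essentially surjective morphisms as weak equivalences and the isofibrations as fibrations.
\end{thmintro}

Our main result identifies the resulting homotopy theory. We write $W$ for the class of weak equivalences.

\begin{thmintro}[Theorem \ref{thm:rect}]\label{B}
If the target functor of $\MM$ is a right fibration, then the completed nerve induces an equivalence of $\infty$-categories
\[
\sopc{\MM}[W^{-1}]\simeq \CSeg_{\MM}.
\]
In particular, Marc's conjecture holds for every target right fibrant $\FF$-multicategory.
\end{thmintro}

Both sides are defined for every $\MM$, and Theorem \ref{A} might suggest that they always agree. They do not.

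\begin{thmintro}[Theorem \ref{thm:counter}]\label{C}
There is a finite $\FF$-multicategory $\MM$, whose composition functor is an isofibration, such that the $\infty$-categories $\sopc{\MM}[W^{-1}]$ and $\CSeg_{\MM}$ are not equivalent.
\end{thmintro}

Finally, we obtain the comparisons that motivated \cite{Mar}. Here we also use a theorem of Blom, Loubaton and Ruit \cite{BLR}.

\begin{thmintro}[Theorems \ref{thm:para} and \ref{thm:G}]\label{D}
For every orbital pair $(\sO,\sT)$, simplicial coloured $(\sO,\sT)$-operads present the $\infty$-category of $(\sO,\sT)$-$\infty$-operads. For every finite group $G$ and every transfer system $\sT\subseteq\sO_G$, the associated Bonventre--Pereira model structure on $G$-objects in simplicial coloured operads presents $(\sO_G,\sT)$-$\infty$-operads.

In particular, equivariant simplicial coloured operads with graph equivalences, equivariant dendroidal sets, and the $G$-$\infty$-operads of Nardin and Shah have equivalent homotopy theories.
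\end{thmintro}

\subsection{Structure of the paper}

Section \ref{sec2} recalls the definitions and introduces the nerve. In Section \ref{sec3} we prove Theorem \ref{A}. In Section \ref{sec4} we prove Theorem \ref{B}. The central step is that the nerve of a free $\MM$-operad is also free as an $\MM$-Segal space. Section \ref{sec5} contains the counterexample and Section \ref{sec6} the applications.

\subsection{Related work}

The outline of the proof of Theorem \ref{A} is that of \cite{Ber,CM,Mar}. What is different is Proposition \ref{prop:push}, which controls a pushout without computing it, and the fact that no composition product is used.

For symmetric operads, Theorem \ref{B} follows from the comparisons quoted above. Our proof does not rely on them. The completion of Segal spaces is due to Rezk \cite{Rez}, and was adapted to enriched $\infty$-operads in \cite{CH}. The passage from fixed to varying colours follows ideas of Gepner and Haugseng \cite{GH} and of Ayala and Francis \cite{AF}. The contraction in Lemma \ref{lem:anodyne} is of a kind familiar from Garside monoids \cite{CMW}.

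The closest earlier results to Theorem \ref{D} are the following. Bonventre \cite{Bon} constructed an operadic nerve from genuine equivariant operads to $G$-$\infty$-operads. Stewart \cite{Ste} showed that, for one colour, it has a conservative derived functor which is an equivalence on discrete operads. Blom, Loubaton and Ruit \cite{BLR} compared two coherent models, namely weak Segal fibrations and complete Segal presheaves on layered trees. Bonventre and Pereira \cite{BP1} compared two strict models in the one-coloured case, and Proposition \ref{prop:elm} follows their strategy. Our equivalences are equivalences of $\infty$-categories. We do not prove that they coincide with the operadic nerves of \cite{Bon,NS}.

\subsection{Notations and conventions}

We write $\Psh(\cC)$ for presheaves of sets, $\PP(\cC)$ for presheaves of spaces, $y$ for the Yoneda embedding and $\el$ for categories of elements. A \emph{right fibration} of categories is a Grothendieck fibration all of whose morphisms are cartesian. A functor is \emph{cofinal} if restriction along it preserves colimits of diagrams, or equivalently limits of presheaves. A functor $\cC\to\cD$ of $\infty$-categories is a \emph{localization} if it induces an equivalence $\cC[W^{-1}]\simeq\cD$, where $W$ is the class of morphisms that it inverts. Localizations are closed under composition. Large categories are treated as small ones in a larger universe.

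\section{\texorpdfstring{$\MM$}{M}-operads and \texorpdfstring{$\MM$}{M}-Segal spaces}\label{sec2}

\subsection{Coloured \texorpdfstring{$\MM$}{M}-operads}

The definitions in this subsection are those of \cite{Mar}. For a category $\cC$, let $\FF\cC$ be the category of finite lists of objects of $\cC$. A morphism $(x_1,\dots,x_n)\to(y_1,\dots,y_m)$ consists of a function $\alpha$ between the index sets and of morphisms $x_i\to y_{\alpha(i)}$. Concatenation makes $\FF$ a monad on $\Cat$. It preserves pullbacks, right fibrations and discrete fibrations.

\begin{definition}
An \emph{$\FF$-multicategory} $\MM$ consists of small categories $\MM_0$ and $\MM_1$, source and target functors $s\colon\MM_1\to\FF\MM_0$ and $t\colon\MM_1\to\MM_0$, an identity functor $x\mapsto 1_x$, and a composition functor
\[
\odot\colon \MM_2:=\MM_1\times_{\FF\MM_0}\FF\MM_1\to\MM_1,\qquad (\mu;\nu_1,\dots,\nu_n)\mapsto\mu\odot(\nu_1,\dots,\nu_n).
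\]
Identities and composites have the expected sources and targets, and composition is strictly associative and unital.

A \emph{simplicial $\MM$-operad} is a functor $\cO\colon\MM_1^{\op}\to\sSet$ with identities $*\to\cO(1_x)$, natural on $\MM_0$, and compositions $\cO(\mu)\times\prod_i\cO(\nu_i)\to\cO(\mu\odot(\nu_i))$, natural on $\MM_2$, which are associative and unital. These form a category $\sOp_{\MM}$. Operads in sets are defined in the same way.
\end{definition}

For $A\in\Psh(\MM_0)$, there is an $\FF$-multicategory $\MM^A$ with $\MM^A_0=\el(A)$. Its multimorphisms are the triples $(\mu;\und a;a_0)$, where $\mu$ has source $(x_1,\dots,x_n)$ and target $x_0$, where $\und a=(a_1,\dots,a_n)$, and where $a_i\in A(x_i)$. Both $\MM^A_1\to\MM_1$ and $\MM^A_0\to\MM_0$ are discrete fibrations. Hence the target functor of $\MM^A$ is a right fibration if that of $\MM$ is.

We put $\sOp^A_{\MM}=\sOp_{\MM^A}$. These categories are the fibres of a cartesian fibration $\sopc{\MM}\to\Psh(\MM_0)$, whose objects $(A,\cO)$ are the \emph{simplicial coloured $\MM$-operads}. For $x\in\MM_0$, we write $\cO_x$ for the simplicial category with objects $A(x)$ and mapping spaces $\cO(1_x;a;b)$. It is contravariantly functorial in $x$.

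\begin{definition}
A morphism $f\colon(A,\cO)\to(B,\cP)$ is \emph{fully faithful} if all the maps $\cO(\mu;\und a;a_0)\to\cP(\mu;f\und a;fa_0)$ are weak equivalences, and \emph{essentially surjective} if all the functors $\pi_0\cO_x\to\pi_0\cP_x$ are. It is a \emph{weak equivalence} if it has both properties. It is an \emph{isofibration} if the former maps are Kan fibrations and the latter functors are isofibrations.
\end{definition}

\subsection{\texorpdfstring{$\MM$}{M}-Segal spaces}

The categories $D_0=\FF\MM_0$ and $D_1=\FF\MM_1$ form a category object in $\Cat$. Let $D_\bullet=D_\bullet(\MM)$ be its nerve. An object of $D_n$ is a \emph{string}
\[
\sigma=(x_0\xrightarrow{f_1}x_1\to\cdots\xrightarrow{f_n}x_n),\qquad x_i\in D_0,\ f_i\in D_1.
\]
We call $x_n$ its \emph{root}, and we say that $\sigma$ is \emph{connected} if its root has length one. If $\MM_n$ is the category of connected strings, then $D_n\cong\FF\MM_n$. Thus every string is a list of connected strings $\sigma^j$, its \emph{components}.

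Let $\pi\colon\Delta_{\MM}\to\Delta$ be the cartesian Grothendieck construction of $D_\bullet$. A morphism from $\tau\in D_m$ to $\sigma\in D_n$ is a map $\psi\colon[m]\to[n]$ together with a morphism $\tau\to\psi^*\sigma$ in $D_m$.

\begin{definition}
An \emph{$\MM$-Segal space} is an object $X$ of $\PP(\Delta_{\MM})$ such that
\begin{enumerate}
\item[(S1)] $X(\sigma)\to\prod_jX(\sigma^j)$ is an equivalence for every string $\sigma$;
\item[(S2)] $X(\sigma)\to X(f_1)\times_{X(x_1)}\cdots\times_{X(x_{n-1})}X(f_n)$ is an equivalence for every string $\sigma$ with $n\geq 2$.
\end{enumerate}
They form an $\infty$-category $\Seg_{\MM}$. We write $\Mon_{\MM}$ for the full subcategory on those $X$ with $X(x)\simeq *$ for all $x\in\MM_0$.
\end{definition}

\begin{remark}
This is the definition of \cite[Section 5]{Mar}, with the fibres of $\pi$ oriented so that Segal spaces have the same variance as operads. Indeed, the condition there is that $X(\sigma)$ be the limit of $X$ over the inert maps from objects of $\MM_0$ and $\MM_1$ to $\sigma$. The presheaf of these inert maps is obtained by gluing the presheaves represented by the components of the $f_i$, along monomorphisms from those represented by the components of the $x_i$. So the limit is the fibre product in (S2), with each term replaced by the product over its components. This condition is equivalent to (S1) and (S2). It makes sense whether or not the inert and active maps form a factorization system.
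\end{remark}

For $X\in\PP(\Delta_{\MM})$ and $\sigma\in D_n$, restriction along $\Delta_{/[n]}\to\Delta_{\MM}$, $\psi\mapsto\psi^*\sigma$, defines a simplicial space over $\Delta^n$:
\[
X_\sigma\colon[m]\longmapsto\coprod_{\psi\colon[m]\to[n]}X(\psi^*\sigma).
\]
Condition (S2) says that every $X_\sigma$ is a Segal space. Condition (S1) says that $X_\sigma$ is the fibre product over $\Delta^n$ of the $X_{\sigma^j}$.

\begin{definition}
An $\MM$-Segal space $X$ is \emph{complete} if $X_x$ is a complete Segal space for every $x\in\MM_0$. These form a full subcategory $\CSeg_{\MM}$. A morphism $X\to Y$ of $\Seg_{\MM}$ is \emph{fully faithful} if, for every $\mu\in\MM_1$, it induces an equivalence
\[
X(\mu)\simeq Y(\mu)\times_{Y(s\mu)\times Y(t\mu)}\bigl(X(s\mu)\times X(t\mu)\bigr).
\]
It is a \emph{Dwyer--Kan equivalence} if in addition every $X_x\to Y_x$ is essentially surjective.
\end{definition}

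\begin{lemma}\label{lem:conn}
A presheaf on $\Delta_{\MM}$, or on a sieve of $\Delta_{\MM}$, satisfies \textup{(S1)} if and only if it is right Kan extended from the connected strings.
\end{lemma}
\begin{proof}
The list $\psi^*\sigma$ is the concatenation of the lists $\psi^*\sigma^j$. So a morphism from a connected string to $\sigma$ factors uniquely through exactly one $\sigma^j$. The category of connected strings over $\sigma$ is therefore a disjoint union of categories with terminal objects $\sigma^j$.
\end{proof}

Let $c\colon\Seg_{\MM}\to\PP(\MM_0)$ be the restriction to the full subcategory $\MM_0$ of $\Delta_{\MM}$.

\begin{lemma}\label{lem:colours}
The functor $c$ is a cartesian fibration whose cartesian morphisms are the fully faithful ones. Its fibre over a presheaf of sets $A$ is equivalent to $\Mon_{\MM^A}$.
\end{lemma}
\begin{proof}
The right Kan extension of $A\in\PP(\MM_0)$ is given by $(\cosk A)(\sigma)=\prod_{i,j}A(x_i^j)$, which is an $\MM$-Segal space. So $c$ preserves pullbacks and has the fully faithful right adjoint $\cosk$. It follows that $Y\times_{\cosk cY}\cosk A\to Y$ is a cartesian lift of $A\to cY$. By (S1) and (S2), the morphisms of this form are the fully faithful ones.

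The fibre over $A$ consists of the Segal spaces over $\cosk A$ whose structure map is inverted by $c$. If $A$ is a presheaf of sets, then $\el(\cosk A)=\Delta_{\MM^A}$. The equivalence $\PP(\Delta_{\MM})_{/\cosk A}\simeq\PP(\Delta_{\MM^A})$ given by taking fibres then restricts to the required one.
\end{proof}

\begin{construction}
The \emph{nerve} of $(A,\cO)$ is the presheaf
\[
N(A,\cO)(\sigma)=\coprod_{a\in(\cosk A)(\sigma)}\ \prod_{i,j}\cO(f_i^j,a),
\]
where the component $f_i^j$ of $f_i$ carries the colours prescribed by $a$. Morphisms of $D_n$ act by restriction, inner faces by composition, outer faces by projection, and degeneracies by insertion of identities. We obtain a functor $N\colon\sopc{\MM}\to\Seg_{\MM}$ with $cN(A,\cO)=A$. It preserves cartesian morphisms, and on the fibres over $A$ it is the one-coloured nerve $\sOp_{\MM^A}\to\Mon_{\MM^A}$. A morphism is a weak equivalence if and only if its nerve is a Dwyer--Kan equivalence.
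\end{construction}

\begin{lemma}\label{lem:discrete}
The nerve is an equivalence from $\MM$-operads in sets to the set-valued objects of $\Mon_{\MM}$.
\end{lemma}
\begin{proof}
The inverse sends $X$ to its restriction to $\MM_1$. The identities are given by the degeneracies $*=X(x)\to X(1_x)$, and the composition by the inner faces $X(\mu)\times\prod_iX(\nu_i)\cong X(\mu;\nu_1,\dots,\nu_n)\to X(\mu\odot(\nu_i))$. As for nerves of categories, the simplicial identities in degrees at most $3$ give the operad axioms, and (S1) and (S2) show that these data determine $X$ and the morphisms into $X$.
\end{proof}

\section{The model structure for arbitrary \texorpdfstring{$\FF$}{F}-multicategories}\label{sec3}

In this section, $\MM$ is any $\FF$-multicategory.

\subsection{Generating sets}

The category $\sopc{\MM}$ is the category of models of a finitary essentially algebraic theory. Its sorts are the colours over each $x\in\MM_0$ and the $n$-simplices of operations over each $\mu\in\MM_1$. It is therefore locally finitely presentable, and limits and filtered colimits are computed sortwise. The same holds for coloured operads in sets. The functor $(A,\cO)\mapsto A$ has the right adjoint $A\mapsto(A,*)$, so it preserves colimits. In particular, a degreewise colimit of simplicial coloured operads has constant colours, and is the colimit in $\sopc{\MM}$.

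For fixed $A$, the category $\sOp^A_{\MM}$ consists of the simplicial algebras of a many-sorted algebraic theory. By a theorem of Quillen \cite[Proposition 5.5.9.1]{HTT}, it has a model structure whose weak equivalences and fibrations are detected on the simplicial sets of operations.

\begin{notation}
Let $j_x\colon\sCat\to\sopc{\MM}$ be the left adjoint of $\cO\mapsto\cO_x$. We use the same notation for operads in sets. The colours of $j_x\cC$ are $y(x)\times\operatorname{Ob}\cC$, and $j_x$ is computed degreewise. For $\mu\in\MM_1$ and a simplicial set $K$, let $C_\mu[K]$ be the object that corepresents the choice of colours $(\und a;a_0)$ and of a map $K\to\cO(\mu;\und a;a_0)$. We put
\begin{align*}
I&=\{C_\mu[\partial\Delta^n]\to C_\mu[\Delta^n]\}\cup\{j_x\emptyset\to j_x\{0\}\},\\
J&=\{C_\mu[\Lambda^n_i]\to C_\mu[\Delta^n]\}\cup\{j_x\{0\}\to j_xH\}.
\end{align*}
Here $H$ runs, up to isomorphism, through the simplicial categories with objects $\{0,1\}$ that have countable weakly contractible mapping spaces and are cofibrant among simplicial categories with these objects.
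\end{notation}

We use two facts about these simplicial categories $H$. A simplicial functor that is a Kan fibration on mapping spaces induces an isofibration on $\pi_0$ if and only if it has the right lifting property against all $\{0\}\to H$ \cite{Ber}. Moreover, the simplicial monoid $H(0,0)$ is cofibrant \cite[Theorem 1.15]{BM}, \cite[Lemma 1.28]{CM}.

\subsection{Adjoining a colour}

\begin{proposition}\label{prop:push}
Let $H$ be a category with objects $\{0,1\}$ and let $K$ be the full subcategory on $0$. Let $(A,\cO)\to(B,\cP)$ be a pushout of $j_xK\to j_xH$ in coloured $\MM$-operads in sets. Then $\cO(\mu;\und a;a_0)\to\cP(\mu;\und a;a_0)$ is a bijection for all $(\mu;\und a;a_0)$ in $\MM^A_1$.
\end{proposition}
\begin{proof}
Let $\kappa\colon K\to\cO_x$ be the attaching functor and put $a=\kappa(0)$. We have $B=A\sqcup y(x)$. To each colour $b$ of $B$ we attach a colour $rb$ of $A$, a monoid $K_b$ that maps to the endomorphisms of $rb$, and a left $K_b$-set $E_b$:
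\begin{enumerate}
\item if $b$ lies in $A$, then $rb=b$, and $K_b$ and $E_b$ are singletons;
\item if $b$ is $u\colon z\to x$, then $rb=u^*a$, the monoid $K_b=H(0,0)$ maps to $\cO_z(rb,rb)$ by $u^*\kappa$, and $E_b=H(1,0)$.
\end{enumerate}
These data are compatible with restriction along morphisms of $\MM_0$. For colours $\und b$ in $B$ and $a_0$ in $A$, let
\[
R(\mu;\und b;a_0)=\Bigl(\cO(\mu;r\und b;a_0)\times\prod_iE_{b_i}\Bigr)\Big/\bigl((o\circ(k_i);(e_i))\sim(o;(k_ie_i))\bigr),
\]
where $k_i\in K_{b_i}$. Operations of $\cO$ act on the left by $o\circ([o_i;(e_{ij})_j])_i=[o\circ(o_i);(e_{ij})_{i,j}]$. A morphism $\gamma\colon\mu'\to\mu$, whose source has index function $\alpha$, acts by $[o;(e_i)]\mapsto[\gamma^*o;(e_{\alpha(j)})_j]$. This is well defined, and compatible with the left action, by naturality of the composition of $\cO$.

We define a $B$-coloured operad by
\[
\cQ(\mu;\und b;b_0)=\Hom_{K_{b_0}}\bigl(E_{b_0},R(\mu;\und b;rb_0)\bigr).
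\]
Restrictions are induced by those of $R$, identities are given by $e\mapsto[1;e]$, and
\[
(q\circ(q_i))(e)=o\circ(q_i(e_i))_i\qquad\text{if } q(e)=[o;(e_i)].
\]
This does not depend on the representative because the $q_i$ are equivariant. Associativity, unitality and naturality follow from the same properties of the left action.

The restriction of $\cQ$ to the colours $A$ is $\cO$. Name the colours $a$ and $\id_x$ of $B(x)$ by $0$ and $1$. For $i,i'\in\{0,1\}$ we then have
\[
\cQ_x(i,i')=\Hom_K\bigl(H(i',0),\ \cO_x(a,a)\times_KH(i,0)\bigr).
\]
Sending $h\colon i\to i'$ to $e\mapsto[1;eh]$ defines a functor $H\to\cQ_x$ that extends $\kappa$. We obtain a morphism $\rho\colon\cP\to\cQ$ under $\cO$, which proves injectivity.

Each $e\in E_b$ determines a unary operation $\bar e\colon b\to rb$ of $\cP$: the identity in case (1), and the restriction along $u$ of the image of $e$ in case (2). Define $\varepsilon\colon R(\mu;\und b;a_0)\to\cP(\mu;\und b;a_0)$ by $\varepsilon[o;(e_i)]=o\circ(\bar e_i)$. Call an operation $p$ of $\cP$ with output $b_0$ \emph{good} if
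\[
\bar e\circ p=\varepsilon(\rho(p)(e))\qquad\text{for all }e\in E_{b_0}.
\]
Identities, operations coming from $\cO$ or from $H$, and restrictions of good operations are good. If $p$ and the $p_i$ are good and $\rho(p)(e)=[o;(e_i)]$, then
\[
\bar e\circ p\circ(p_i)=o\circ(\bar e_i\circ p_i)=o\circ\bigl(\varepsilon(\rho(p_i)(e_i))\bigr)=\varepsilon\bigl(\rho(p\circ(p_i))(e)\bigr).
\]
So the good operations form a suboperad through which both legs of the pushout factor. Hence every operation is good. A good operation with all its colours in $A$ is the image of $\rho(p)\in\cO$, which proves surjectivity.
\end{proof}

\subsection{The model structure}

\begin{theorem}\label{thm:model}
The weak equivalences and the isofibrations are the weak equivalences and the fibrations of a right proper combinatorial model structure on $\sopc{\MM}$, generated by $I$ and $J$.
\end{theorem}
\begin{proof}
We use the recognition theorem \cite[Theorem 2.1.19]{Hov}. All objects are small. The $J$-injective morphisms are the isofibrations. The $I$-injective morphisms are those that are surjective on colours and trivial Kan fibrations on operations. These are exactly the isofibrations that are weak equivalences. In particular, relative $J$-cell complexes are $I$-cofibrations.

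Weak equivalences are closed under retracts and composition. They are closed under transfinite composition because filtered colimits are computed sortwise. In the two-out-of-three property, the only point that is not immediate is that $g$ is fully faithful if $f$ and $gf$ are weak equivalences. The required condition holds for colours in the image of $f$, and every colour is isomorphic in $\pi_0$ to such a colour. Composition with vertices representing these isomorphisms gives homotopy equivalences between simplicial sets of operations, which commute with $g$. So the condition holds for all colours.

It remains to show that a pushout $(A,\cO)\to(B,\cP)$ of a morphism of $J$ is a weak equivalence. For a horn, it is a trivial cofibration of $\sOp^A_{\MM}$. For $j_x\{0\}\to j_xH$, let $K\subseteq H$ be the full subcategory on $0$, and factor the pushout accordingly as
\[
(A,\cO)\to(A,\cO')\to(B,\cP).
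\]
The map $*\to H(0,0)$ is a trivial cofibration of simplicial monoids, and fibrations of $\sOp^A_{\MM}$ induce fibrations on endomorphism monoids. So the first morphism has the left lifting property against fibrations of $\sOp^A_{\MM}$, and is a weak equivalence. The second is an isomorphism on operations, by Proposition \ref{prop:push} applied in each degree. It is essentially surjective because each new colour $u^*1$ is isomorphic in $\pi_0$ to $u^*0$.

Finally, the simplicial sets of operations and the simplicial categories $\cO_x$ of a pullback are pullbacks. Right properness thus follows from that of $\sSet$ and of $\sCat$ \cite{Ber}.
\end{proof}

\section{Rectification of complete \texorpdfstring{$\MM$}{M}-Segal spaces}\label{sec4}

Throughout this section, we assume that $t\colon\MM_1\to\MM_0$ is a right fibration.

\subsection{Planar trees}

Fix a family $(\mu_j)$ of objects of $\MM_1$, indexed by a small set. We build an $\FF$-multicategory $\TT$ of formal composites of restrictions of the $\mu_j$, and compute limits over $\Delta_{\TT}$.

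\begin{construction}\label{con:trees}
Let $S=\coprod_j(\MM_0)_{/t\mu_j}$, and let $e_j$ be the terminal object of the $j$-th summand. The functors $(\MM_1)_{/\mu_j}\to(\MM_0)_{/t\mu_j}$ are surjective equivalences. Choosing sections, we get a functor $g\colon S\to\MM_1$ such that $g(e_j)=\mu_j$ and $tg$ is the projection $S\to\MM_0$. Define categories over $\MM_0$ by
\[
T^0=\MM_0,\qquad T^{h+1}=\MM_0\sqcup\bigl(S\times_{\FF\MM_0}\FF T^h\bigr).
\]
The pullback is formed along $sg$, and it maps to $\MM_0$ by $tg$. The inclusion $T^0\subseteq T^1$ induces inclusions $T^h\subseteq T^{h+1}$, and we put $\TT_1=\bigcup_hT^h$ and $\TT_0=\MM_0$.

An object of $\TT_1$ is a \emph{planar tree}. It is either a trivial tree $|_x$ without vertices, or a tree $(e;\tau_1,\dots,\tau_n)$ with root vertex labelled by $e\in S$. The objects of $T^h$ are the trees of \emph{height} at most $h$. The following recursive formulas, read on objects and on morphisms, define the source and the composition of an $\FF$-multicategory $\TT$ and a multifunctor $\phi\colon\TT\to\MM$:
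\begin{align*}
s(|_x)&=(x), & s(e;(\tau_i))&=s\tau_1\sqcup\dots\sqcup s\tau_n,\\
|_x\odot\theta&=\theta, & (e;(\tau_i))\odot(\und\theta_1,\dots,\und\theta_n)&=(e;(\tau_i\odot\und\theta_i)),\\
\phi(|_x)&=1_x, & \phi(e;(\tau_i))&=g(e)\odot(\phi\tau_i).
\end{align*}
The axioms follow by induction on the height. This is the free multicategory construction of \cite{Lei}.
\end{construction}

We record three properties, writing \emph{forest} for an object of $\FF\TT_1$.
\begin{enumerate}
\item[(T1)] By induction, each $T^h\to\MM_0$ is a discrete fibration. So $t\colon\TT_1\to\MM_0$ is a discrete fibration and each $T^h$ is a sieve in $\TT_1$. The root functor $D_n(\TT)\to D_0$ is a composite of pullbacks of $\FF t$, hence is a discrete fibration. Likewise, the root functor $D_n(\MM)\to D_0$ is a right fibration.
\item[(T2)] There is no morphism in either direction between a trivial and a non-trivial tree. We have $T^1=\MM_0\sqcup S$, and we call the objects of $S$ \emph{corollas}.
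\item[(T3)] Let $\tau$ be a forest with set of vertices $V$. A \emph{cut} of $\tau$ is a subset of $V$ that is closed under moving towards the roots. The strings in $D_n(\TT)$ with composite $\tau$ correspond bijectively to the chains of cuts $V=c_0\supseteq\dots\supseteq c_n=\emptyset$. The $i$-th forest of the string has the vertices $c_{i-1}\smallsetminus c_i$.
\end{enumerate}

Let $D'_n\subseteq D_n(\TT)$ consist of the strings whose composite has height at most $1$. These define a sieve $\Delta'\subseteq\Delta_{\TT}$. Let $B'\subseteq B$ be the bisimplicial sets whose $(n,k)$-simplices are the chains $\sigma_0\to\dots\to\sigma_k$ in $D'_n$ and in $D_n(\TT)$ respectively.

\begin{lemma}\label{lem:join}
For every weakly contractible simplicial set $K$, the following inclusion is inner anodyne:
\[
(\Delta^0\star K)\cup(K\star\Delta^0)\subseteq\Delta^0\star K\star\Delta^0.
\]
\end{lemma}
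\begin{proof}
Consider the monomorphisms $K_0\subseteq K_1$ for which the inclusion
\[
(\Delta^0\star K_1)\cup(K_1\star\Delta^0)\cup(\Delta^0\star K_0\star\Delta^0)\subseteq\Delta^0\star K_1\star\Delta^0
\]
is inner anodyne. They form a saturated class. It contains every horn $\Lambda^n_i\subseteq\Delta^n$, for which the inclusion is $\Lambda^{n+2}_{i+1}\subseteq\Delta^{n+2}$. It therefore contains $\{v\}\subseteq K$ for any vertex $v$. We conclude because adjoining $\Delta^0\star\{v\}\star\Delta^0$ to $(\Delta^0\star K)\cup(K\star\Delta^0)$ is a pushout of $\Lambda^2_1\subseteq\Delta^2$.
\end{proof}

\begin{lemma}\label{lem:anodyne}
For every $k$, the inclusion $B'_{\bullet,k}\subseteq B_{\bullet,k}$ is inner anodyne.
\end{lemma}
\begin{proof}
The simplicial set $B_{\bullet,k}$ is the nerve of a category whose morphisms are the chains of forests $\tau_\bullet=(\tau_0\to\dots\to\tau_k)$. By (T1), a chain of strings is determined by its chain of roots and by its last term. So, by (T3), the $n$-simplices with composite $\tau_\bullet$ correspond to the chains of cuts $V=c_0\supseteq\dots\supseteq c_n=\emptyset$ of $\tau_k$.

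Let $B^{(m)}$ be the union of $B'_{\bullet,k}$ and of the simplices whose composite $\tau_\bullet$ is such that $\tau_k$ has at most $m$ vertices. This is an exhaustive filtration by simplicial subsets, with $B^{(1)}=B'_{\bullet,k}$.

Suppose that $\tau_k$ has $m$ vertices and height at least $2$. Order its cuts by reverse inclusion, and let $K$ be the nerve of the poset of cuts other than $V$ and $\emptyset$. The nerve of the poset of all cuts is $\Delta^0\star K\star\Delta^0$. It maps to $B^{(m)}$ by taking the parts of $\tau_\bullet$ between successive cuts. The simplices containing both cone points map bijectively onto the simplices with composite $\tau_\bullet$. All other simplices map to $B^{(m-1)}$. Hence $B^{(m-1)}\subseteq B^{(m)}$ is a pushout of the coproduct, over all such $\tau_\bullet$, of the inclusions of Lemma \ref{lem:join}.

It remains to see that $K$ is weakly contractible. Let $r$ be the set of root vertices of $\tau_k$. It differs from $\emptyset$ and $V$ since the height is at least $2$, and it meets every non-empty cut. The natural inclusions $c\supseteq c\cap r\subseteq r$ therefore contract $K$.
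\end{proof}

\begin{lemma}\label{lem:comma}
Let $\Phi_\bullet\colon E_\bullet\to E'_\bullet$ be a morphism of simplicial objects in $\Cat$, and let $\Phi$ be the induced functor on cartesian Grothendieck constructions. For $\sigma\in E'_n$, the inclusion of comma categories $\sigma/\Phi_n\subseteq\sigma/\Phi$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
It has a right adjoint, which sends $(\tau,\psi,\gamma\colon\sigma\to\psi^*\Phi\tau)$ to $(\psi^*\tau,\gamma)$.
\end{proof}

\begin{proposition}\label{prop:limit}
For every $X\in\Mon_{\TT}$, evaluation at the corollas $e_j$ is an equivalence
\[
\lim_{\Delta_{\TT}^{\op}}X\simeq\prod_jX(e_j).
\]
\end{proposition}
\begin{proof}
We first show that the limit does not change when we restrict to $\Delta'$. Consider the functor $\lambda\colon\el(B)\to\Delta_{\TT}$ that sends $\sigma_0\to\dots\to\sigma_k$ to $\sigma_k$. Over $[n]\in\Delta$, it is the last vertex functor of $D_n(\TT)$, which is cofinal \cite[Propositions 7.3.15 and 7.1.10]{Cis}. By Lemma \ref{lem:comma}, $\lambda$ is cofinal, and so is its analogue $\el(B')\to\Delta'$.

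The presheaf $\lambda^*X$ corresponds to a bisimplicial space $Y$ over $B$, with $Y_{n,k}=\coprod_{\sigma_0\to\dots\to\sigma_k}X(\sigma_k)$. The restriction map between the two limits becomes
\[
\Map_{/B}(B,Y)\to\Map_{/B}(B',Y).
\]
For every $k$, both $B_{\bullet,k}$ and $Y_{\bullet,k}$ are Segal spaces, the latter by (S2). Segal spaces are local with respect to inner anodyne maps, viewed as maps of discrete simplicial spaces \cite[Lemma 3.5]{JT}. The reflection onto the bisimplicial spaces that are Segal for every $k$ is computed separately for each $k$. By Lemma \ref{lem:anodyne}, it inverts $B'\to B$. So $B$ and $Y$ are local with respect to $B'\to B$, and the restriction map is an equivalence.

By Lemma \ref{lem:conn}, we may restrict further to the full subcategory $\Delta''\subseteq\Delta'$ of connected strings. Let $\cE\subseteq\Delta''$ be the full subcategory on the objects of $\MM_0$, in degree $0$, and on the corollas, in degree $1$. Every $\sigma\in\Delta''$ is of the form $\psi^*e$ for a unique $e\in\cE$ and a unique surjection $\psi$. We claim that $\sigma\to e$ is initial in $\sigma/\cE$. If $e$ lies in $\MM_0$, then by (T2) any morphism from $\sigma$ to $\cE$ lies over a constant map of $\Delta$, and so factors uniquely through $e$. If $e$ is a corolla, then by (T2) such a morphism has a corolla $e'$ as target and lies over $\psi$, and morphisms $\psi^*e\to\psi^*e'$ correspond to morphisms $e\to e'$. This proves the claim, so $\cE\subseteq\Delta''$ is cofinal.

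Finally, $\MM_0$ is a sieve in $\cE$ on which $X$ is contractible, and its complement is $S$. So $X|_{\cE}$ is right Kan extended from $S$. The limit is thus $\lim_{S^{\op}}X=\prod_jX(e_j)$.
\end{proof}

\subsection{Rectification with fixed colours}

\begin{theorem}\label{thm:free}
Let $\cP$ be the $\MM$-operad in sets freely generated by operations $z_j\in\cP(\mu_j)$.
\begin{enumerate}
\item For every $X\in\Mon_{\MM}$, evaluation at the $z_j$ is an equivalence $\Map(N\cP,X)\simeq\prod_jX(\mu_j)$.
\item The set $\cP(\mu)$ consists of the pairs $(\tau,\gamma)$, where $\tau$ is a planar tree with $t\tau=t\mu$ and $\gamma\colon\mu\to\phi\tau$ is an isomorphism over the identity of $t\mu$. The restriction of $(\tau,\gamma)$ along $\delta\colon\mu'\to\mu$ is given by the tree $(t\delta)^*\tau$ and by the factorization of $\gamma\delta$ through $\phi((t\delta)^*\tau)$.
\end{enumerate}
\end{theorem}
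\begin{proof}
Let $\Phi\colon\Delta_{\TT}\to\Delta_{\MM}$ be induced by $\phi$, and let $Z=\Phi_!(*)\in\PP(\Delta_{\MM})$. For $\sigma\in D_n(\MM)$, the space $Z(\sigma)$ is the classifying space of $\sigma/\Phi$, or equivalently of $\sigma/\Phi_n$ by Lemma \ref{lem:comma}.

Consider the full subcategory of $\sigma/\Phi_n$ on the morphisms $\gamma\colon\sigma\to\Phi\tau$ that are the identity on roots. It is discrete by (T1). Its inclusion has a right adjoint: if $\gamma$ induces $u$ on roots, then it factors uniquely over the identity through the cartesian morphism $\Phi(u^*\tau)\to\Phi\tau$. Hence $Z$ is set-valued, with
\[
Z(\sigma)=\{(\tau,\gamma)\mid\tau\in D_n(\TT),\ \gamma\colon\sigma\to\Phi\tau\text{ the identity on roots}\}.
\]
Every such $\gamma$ is invertible, since the root functor of $D_n(\MM)$ is a right fibration.

This formula shows that $Z$ is a point in degree $0$ and satisfies (S1). For (S2), write $\sigma=(\sigma',f_n)$ with $\sigma'\in D_{n-1}(\MM)$. An element of $Z(\sigma)$ consists of an element $(\tau_n,\gamma_n)$ of $Z(f_n)$, a string $\tau'$ with root $s\tau_n$, and a morphism $\sigma'\to\Phi\tau'$ that induces $s\gamma_n$ on roots. As $s\gamma_n$ is invertible, restriction along it identifies the last two data with an element of $Z(\sigma')$. So $Z(\sigma)\cong Z(\sigma')\times Z(f_n)$, and $Z$ belongs to $\Mon_{\MM}$.

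For $X\in\Mon_{\MM}$ we have $\Phi^*X\in\Mon_{\TT}$, and Proposition \ref{prop:limit} gives
\[
\Map(Z,X)\simeq\lim_{\Delta_{\TT}^{\op}}\Phi^*X\simeq\prod_jX(\mu_j),
\]
by evaluation at the elements $(e_j,\id)$. By Lemma \ref{lem:discrete}, $Z$ is the nerve of an operad in sets. Taking $X$ set-valued shows that this operad is free on these elements. Both statements follow.
\end{proof}

\begin{corollary}\label{cor:fixed}
For every $A\in\Psh(\MM_0)$, the nerve induces an equivalence $\sOp^A_{\MM}[W^{-1}]\simeq\Mon_{\MM^A}$.
\end{corollary}
\begin{proof}
Replacing $\MM$ by $\MM^A$, we may assume $A=*$. Let $\cC$ be the category of finitely generated free $\MM$-operads in sets. By the theorem of Badzioch and Bergner, in the form \cite[Corollary 5.5.9.3]{HTT}, $\sOp_{\MM}[W^{-1}]$ is the $\infty$-category $\PP_\Sigma(\cC)$ of presheaves of spaces on $\cC$ that send finite coproducts to products.

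The functor $N\colon\PP_\Sigma(\cC)\to\Mon_{\MM}$ commutes with the evaluations at the objects of $\MM_1$. On both sides, these evaluations are jointly conservative and preserve sifted colimits. For $\Mon_{\MM}$, which is presentable, this holds because it is defined by conditions on finite products. So $N$ preserves sifted colimits.

The restriction of $N$ to $\cC$ is fully faithful by Lemma \ref{lem:discrete}. By Theorem \ref{thm:free}, it preserves finite coproducts and takes values in compact projective objects. Therefore $N$ preserves colimits and is fully faithful \cite[Propositions 5.5.8.15 and 5.5.8.22]{HTT}. Its right adjoint is conservative, again by Theorem \ref{thm:free}. So $N$ is an equivalence.
\end{proof}

\subsection{Completion}

Let $E^k$ be the nerve of the contractible groupoid on $\{0,\dots,k\}$, viewed as a discrete simplicial space. Rezk proved that, for every Segal space $Y$, the map $Y\to\colim_{[k]\in\Delta^{\op}}Y^{E^k}$ is a Dwyer--Kan equivalence to a complete Segal space \cite[Section 14]{Rez}. He also proved that Dwyer--Kan equivalences satisfy two-out-of-three, and that those between complete Segal spaces are equivalences \cite[Section 7]{Rez}.

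\begin{proposition}\label{prop:completion}
The inclusion $\CSeg_{\MM}\subseteq\Seg_{\MM}$ has a left adjoint $L$, which inverts exactly the Dwyer--Kan equivalences.
\end{proposition}
\begin{proof}
Let $X\in\Seg_{\MM}$ and $\sigma\in D_n$. Every equivalence of the Segal space $X_\sigma$ lies in a fibre of $X_\sigma\to\Delta^n$, and these fibres are finite products of Segal spaces $X_x$ with $x\in\MM_0$. It follows that $X$ is complete if and only if all the $X_\sigma$ are. Likewise, $X\to Y$ is a Dwyer--Kan equivalence if and only if all the $X_\sigma\to Y_\sigma$ are.

For a simplicial set $K$, let $X^K$ be the internal hom from $\pi^*K$ to $X$ in $\PP(\Delta_{\MM})$. Its value at $\sigma$ is the limit of $X$ over $(\Delta_{\MM})_{/\sigma}\times_\Delta\el(K)$. The projection $(\Delta_{\MM})_{/\sigma}\to\Delta_{/[n]}$ has the right adjoint $\psi\mapsto\psi^*\sigma$. The unit and counit lie over identities of $\Delta$, so this functor remains a right adjoint, and hence cofinal, after base change to $\el(K)$. Thus the canonical map
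\[
X^K(\sigma)\to\Map_{/\Delta^n}(\Delta^n\times K,X_\sigma)
\]
is an equivalence. Applying this to all $\psi^*\sigma$, and using $(\Delta^n)^{E^k}=\Delta^n$, we get $(X^{E^k})_\sigma\simeq(X_\sigma)^{E^k}$, naturally in $k$.

Put $LX=\colim_{[k]\in\Delta^{\op}}X^{E^k}$, with its natural map $\eta_X\colon X\to LX$. Then $X_\sigma\to(LX)_\sigma$ is Rezk's completion, so $LX$ satisfies (S2). A finite fibre product over $\Delta^n$ of Dwyer--Kan equivalences is a Dwyer--Kan equivalence, again because equivalences lie in the fibres. By two-out-of-three, the map from $(LX)_\sigma$ to the fibre product of the $(LX)_{\sigma^j}$ is a Dwyer--Kan equivalence between complete Segal spaces. So $LX$ satisfies (S1).

Thus $\eta_X$ is a Dwyer--Kan equivalence to a complete $\MM$-Segal space. By Rezk's results, it is invertible when $X$ is complete, and $L$ inverts exactly the Dwyer--Kan equivalences. In particular $\eta_{LX}$ and $L\eta_X$ are invertible, and we conclude by \cite[Proposition 5.2.7.4]{HTT}.
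\end{proof}

Call a morphism of $\PP(\MM_0)$ a \emph{cover} if it is objectwise surjective on $\pi_0$.

\begin{corollary}\label{cor:flag}
The functor $X\mapsto(LX,\ cX\to cLX)$ is an equivalence from $\Seg_{\MM}$ to the $\infty$-category of pairs consisting of an object $Y\in\CSeg_{\MM}$ and a cover $A\to cY$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:completion}, $X\mapsto\eta_X$ identifies $\Seg_{\MM}$ with the full subcategory of its arrow category on the Dwyer--Kan equivalences $X\to Y$ with $Y$ complete. By Lemma \ref{lem:colours} and the completeness of $Y$, these are the $c$-cartesian morphisms with complete target that lie over covers. The $\infty$-category of cartesian morphisms is equivalent to that of pairs $(Y,A\to cY)$.
\end{proof}

\subsection{Rectification with varying colours}

We use two criteria for localizations.
\begin{enumerate}
\item[(L1)] A functor between cartesian fibrations over the same base, which preserves cartesian morphisms and is a localization on each fibre, is a localization \cite[Proposition 2.1.4]{Hin}.
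\item[(L2)] A functor $\cC\to\cD$ is a localization if, for every $n\geq 0$, the fibres of $\Fun([n],\cC)\to\Fun([n],\cD)$ are weakly contractible.
\end{enumerate}
The second is Hinich's key lemma \cite{Hin,Hin2}. It also follows from \cite[Theorem 3.8]{MG}, since the hypothesis identifies the Rezk nerve of $\cC$, relative to the inverted morphisms, with the complete Segal space of $\cD$.

\begin{proposition}\label{prop:global}
Let $\cA\subseteq\Psh(\MM_0)$ be a full subcategory that contains the representables and is closed under coproducts. Put $\Seg^{\cA}_{\MM}=\Seg_{\MM}\times_{\PP(\MM_0)}\cA$. Then $L\colon\Seg^{\cA}_{\MM}\to\CSeg_{\MM}$ is a localization.
\end{proposition}
\begin{proof}
We apply (L2). By Corollary \ref{cor:flag}, the fibre over $Y_0\to\dots\to Y_n$ is the $\infty$-category of diagrams $A_0\to\dots\to A_n$ in $\cA$ with a levelwise cover $A_\bullet\to cY_\bullet$. It is not empty: choose covers $A'_i\to cY_i$ by coproducts of representables, and take the free diagram $A_i=A'_0\sqcup\dots\sqcup A'_i$. It also has binary coproducts, computed levelwise. So the natural maps $B_\bullet\to B_\bullet\sqcup A_\bullet\leftarrow A_\bullet$ contract it.
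\end{proof}

\begin{theorem}\label{thm:rect}
If $t\colon\MM_1\to\MM_0$ is a right fibration, then $LN$ induces an equivalence
\[
\sopc{\MM}[W^{-1}]\simeq\CSeg_{\MM}.
\]
\end{theorem}
\begin{proof}
Take $\cA=\Psh(\MM_0)$. The functor $N\colon\sopc{\MM}\to\Seg^{\cA}_{\MM}$ is a localization by Lemma \ref{lem:colours}, Corollary \ref{cor:fixed} and (L1). So $LN$ is a localization by Proposition \ref{prop:global}. By Proposition \ref{prop:completion}, the morphisms that it inverts are the weak equivalences.
\end{proof}

\section{A counterexample}\label{sec5}

In this section, we show that the hypothesis on $t$ cannot be removed from Theorem \ref{thm:rect}, even if we allow an arbitrary equivalence in place of $LN$.

\begin{construction}
Let $\MM_0$ be the discrete category $\{a,b\}$. Let $\MM_1$ have the five objects
\[
1_a,\qquad 1_b,\qquad f\colon(a)\to b,\qquad g\colon()\to a,\qquad h\colon()\to b,
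\]
and two non-identity morphisms $\alpha,\beta\colon h\to f$. We put $f\odot g=h$, and we let $\odot$ send both morphisms $(h;)\to(f;g)$ of $\MM_2$ to $\id_h$. The unit laws determine $\odot$ everywhere else.

We also need a variant $\MM'$ with the same objects. It has two copies $g_0,g_1$ of $g$. The automorphism group of $h$ is $\ZZ/2$, and $\Hom(h,f)$ is the free right $\ZZ/2$-set on $\alpha$ and $\beta$. We put $f\odot g_i=h$. For $\gamma\in\ZZ/2$, the functor $\odot$ sends the morphisms $(h;)\to(f;g_i)$ given by $\alpha\gamma$ and $\beta\gamma$ to $\gamma$ and $i+\gamma$ respectively.

In both cases, every morphism between connected strings of degree $3$ lies in the image of a degeneracy, so associativity follows from unitality. The functor $\odot$ of $\MM$ is an isofibration, since the only isomorphisms of $\MM_1$ are identities.
\end{construction}

The evident multifunctor $\MM'\to\MM$ is the identity on objects and a right fibration on multimorphisms. It induces a right fibration $\Delta_{\MM'}\to\Delta_{\MM}$, whose fibre over a string is the product of the fibres over the multimorphisms $f_i^j$ in it. This classifies a complete $\MM$-Segal space $X'$ with
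\[
X'(g)=\{g_0,g_1\},\qquad X'(h)=B\ZZ/2,
\]
and with contractible values at $a$, $b$, $1_a$, $1_b$ and $f$.

\begin{lemma}\label{lem:obstruction}
There is no morphism $X'\to Y$ of $\Seg_{\MM}$ that is an equivalence at $a$, $f$ and $h$ and such that $Y(g)$ is contractible.
\end{lemma}
\begin{proof}
Let $Y\in\Seg_{\MM}$. The string $(h;)\in D_2$ is a degeneracy of $h$, and the degeneracy map $Y(h)\to Y(h;)$ is an equivalence by (S1) and (S2). So its two retractions $d_0,d_1\colon Y(h;)\to Y(h)$ are canonically homotopic. Precompose them with the two maps $Y(f;g)\to Y(h;)$. With $d_0$, we get the composites of the projection $Y(f;g)\to Y(f)$ with $\alpha^*$ and $\beta^*$. With $d_1$, we get the composition map $Y(f;g)\to Y(h)$ both times. This gives a map, natural in $Y$,
\[
\theta_Y\colon Y(f)\times_{Y(a)}Y(g)\simeq Y(f;g)\longrightarrow\Eq\bigl(\alpha^*,\beta^*\colon Y(f)\rightrightarrows Y(h)\bigr).
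\]
For $Y=X'$, the equalizer is $\ZZ/2$, and $\theta_{X'}(g_i)=i$ by the definition of the composition of $\MM'$. A morphism as in the statement would be an equivalence on equalizers. The bijection $\theta_{X'}$ would then factor through the contractible space $Y(f;g)$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:counter}
For this $\MM$, the $\infty$-categories $\sopc{\MM}[W^{-1}]$ and $\CSeg_{\MM}$ are not equivalent.
\end{theorem}
\begin{proof}
We first determine the subterminal objects, that is, those whose diagonal is invertible. Let the \emph{support} of an operad or of a Segal space be the set of elements of $\{a,b,f,g,h\}$ over which it is non-empty. It is a lower set for the order generated by $b<h<f$, $a<f$ and $a<g$. Each lower set is the support of a unique suboperad of the terminal operad.

Products in $\CSeg_{\MM}$ are computed objectwise. So its subterminal objects are the Segal subpresheaves of $*$, which are the nerves of these suboperads. Finite products in $\sopc{\MM}[W^{-1}]$ are computed strictly, because weak equivalences are closed under finite products. If $\cO\to\cO\times\cO$ is a weak equivalence, then all spaces of operations are empty or contractible, and any two colours over the same object are isomorphic in $\pi_0$. So $\cO$ is weakly equivalent to its image in the terminal operad.

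On both sides, the support thus identifies the poset of subterminal objects with the lattice of lower sets. Our five-element poset has no non-trivial automorphism, so neither has this lattice. An equivalence between the two $\infty$-categories would therefore preserve the subterminal objects $U$ and $V$ with supports $\{a,b,f,h\}$ and $\{a,g\}$. It would then preserve the following property:
\begin{quote}
for every $X$ such that $X\times U\times V$ is subterminal, there is a morphism $X\to Y$ such that $X\times U\to Y\times U$ is invertible and $Y\times V$ is subterminal.
\end{quote}
By Lemma \ref{lem:obstruction}, this fails in $\CSeg_{\MM}$ for $X=X'$.

It holds in $\sopc{\MM}[W^{-1}]$. Indeed, in a strict operad $\cO$, naturality of composition gives $p\circ q=\alpha^*p$ whenever $p$ lies over $f$ and $q$ lies over $g$. This does not depend on $q$. So collapsing each non-empty simplicial set $\cO(g;();a_0)$ to a point gives a quotient operad $\cO\to\cP$, and $\cO\times U\cong\cP\times U$. If $\cO\times U\times V$ is subterminal, then $\cO_a$ is empty or weakly equivalent to the terminal category, and so $\cP\times V$ is subterminal.
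\end{proof}

\section{Parametrized and equivariant operads}\label{sec6}

\subsection{Parametrized \texorpdfstring{$\infty$}{infinity}-operads}

An \emph{orbital pair} $(\sO,\sT)$ is a small category $\sO$ with a wide subcategory $\sT$ such that pullbacks in $\FF\sO$ of morphisms of $\FF\sT$ exist and lie in $\FF\sT$. Marc attaches to it an $\FF$-multicategory $\MM$ with $\MM_0=\sO$. The objects of $\MM_1$ are the morphisms $U\to V$ of $\FF\sT$ with $V\in\sO$, its morphisms are the pullback squares, and $\odot$ is composition in $\FF\sT$. The target functor is a right fibration. We write $\sopc{(\sO,\sT)}$ and $\CSeg_{(\sO,\sT)}$ for the associated categories.

Let $\Span_{\sT}(\FF\sO)$ be the $(2,1)$-category of spans in $\FF\sO$ with forward leg in $\FF\sT$. It is an algebraic pattern, with the backward maps as inert morphisms, the forward maps as active morphisms, and the objects of $\sO$ as elementary objects. The $\infty$-category $\Op^\infty_{(\sO,\sT)}$ of \emph{$(\sO,\sT)$-$\infty$-operads} is that of fibrous patterns over it \cite[Section 5]{Mar}. Since all backward maps are allowed, this pattern is sound, so fibrous patterns over it are the same as weak Segal fibrations \cite[Section 3.3 and Proposition 4.1.7]{BHS}. If $\sO$ is atomic orbital, then $\Op^\infty_{(\sO,\sO)}$ is equivalent to the $\infty$-category of $\sO$-$\infty$-operads of Nardin and Shah; see \cite[Section 5.2]{BHS} for orbit categories and \cite[Appendix A]{Ste} in general.

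We recall the result of Blom, Loubaton and Ruit. For an algebraic pattern $\mathfrak{P}$, let $\Omega[\mathfrak{P}]$ be the $\infty$-category of strings of active morphisms $x_0\to\dots\to x_n$ with $x_n$ elementary. A morphism from $x_\bullet$ to $x'_\bullet$ is a map $\psi$ of $\Delta$ together with a natural transformation $x'_{\psi(\bullet)}\to x_\bullet$ with inert components. A presheaf on $\Omega[\mathfrak{P}]$ is \emph{Segal} if it satisfies (S2), where its values on strings with non-elementary last term are defined by right Kan extension. It is \emph{complete} if, for every elementary object $e$, its values on the constant strings at $e$ form a complete Segal space. By \cite[Theorem D]{BLR}, the $\infty$-category of weak Segal fibrations over $\mathfrak{P}$ is equivalent to that of complete Segal presheaves on $\Omega[\mathfrak{P}]$.

\begin{theorem}\label{thm:para}
For every orbital pair $(\sO,\sT)$, there are equivalences
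\[
\sopc{(\sO,\sT)}[W^{-1}]\simeq\CSeg_{(\sO,\sT)}\simeq\Op^\infty_{(\sO,\sT)}.
\]
\end{theorem}
\begin{proof}
The first is Theorem \ref{thm:rect}. For the second, put $\mathfrak{P}=\Span_{\sT}(\FF\sO)$. A commutative square in $\mathfrak{P}$ with two opposite sides active and the other two inert is the same as a pullback square in $\FF\sO$. So $\Omega[\mathfrak{P}]$ is the ordinary category of strings in $\FF\sT$ that end in $\sO$, a morphism being a map $\psi$ of $\Delta$ together with a cartesian natural transformation $x_\bullet\to x'_{\psi(\bullet)}$.

The connected strings of $\Delta_{\MM}$ form the full subcategory on those strings in which all index functions preserve the order. Every string is isomorphic to one of these, by reordering the lists starting from the root. By Lemma \ref{lem:conn}, right Kan extension therefore identifies $\PP(\Omega[\mathfrak{P}])$ with the presheaves on $\Delta_{\MM}$ that satisfy (S1). For these, (S2) follows from its case for connected strings. So the Segal conditions and the completeness conditions correspond, and we conclude by \cite[Theorem D]{BLR}.
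\end{proof}

\subsection{Equivariant simplicial operads}

Let $G$ be a finite group. Let $\sT$ be an orbital subcategory of the orbit category $\sO_G$, that is, a transfer system, and let $\MM$ be the $\FF$-multicategory of $(\sO_G,\sT)$. We regard objects of $\FF\sO_G$ as finite $G$-sets. For $H\leq G$, a finite $H$-set $F$ is \emph{admissible} if $G\times_HF\to G/H$ lies in $\FF\sT$.

Let $\sOp^G$ be the category of $G$-objects in simplicial coloured symmetric operads, so that $G$ may act on the colours. Let $W_{\sT}$ be the class of morphisms $f\colon\cO\to\cP$ such that:
\begin{enumerate}
\item $\cO(\und a;a_0)^\Lambda\to\cP(f\und a;fa_0)^\Lambda$ is a weak equivalence whenever $\Lambda\leq G\times\Sigma_n$ is the graph of an admissible action of a subgroup of $G$ on $\{1,\dots,n\}$ and $\Lambda$ stabilizes $(\und a;a_0)$;
\item for every $H\leq G$, the induced functor on $H$-fixed points of the underlying simplicial categories is essentially surjective on $\pi_0$.
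\end{enumerate}
These are the weak equivalences of the model structure of \cite[Theorem A]{BP2} for this family of graph subgroups.

\begin{construction}
For a $G$-set $C$, put $\Gamma C=\Hom_G(-,C)\in\Psh(\sO_G)$. Let $\cO\in\sOp^G$ have colours $C$. For $\mu\colon U\to V$ in $\MM_1$ and equivariant maps $a\colon U\to C$ and $a_0\colon V\to C$, put
\[
\Gamma\cO(\mu;a;a_0)=\Bigl(\prod_{v\in V}\cO\bigl((a(u))_{u\in\mu^{-1}(v)};a_0(v)\bigr)\Bigr)^G,
\]
where inputs are indexed by arbitrary finite sets in the usual way. With fibrewise composition, this defines a functor $\Gamma\colon\sOp^G\to\sopc{\MM}$. For $V=G/H$, the formula gives the fixed points of the graph subgroup of the $H$-set $\mu^{-1}(eH)$. Hence $W_{\sT}=\Gamma^{-1}(W)$.

Restriction to the multimorphisms with target $G/e$ gives a functor $\Res\colon\sopc{\MM}\to\sOp^G$ \cite[Section 2.4]{Mar}, and $\Res\Gamma\cong\id$. Let $\mu$ be a coloured multimorphism with target $G/H$, and let $q^*\mu$ be its pullback along $q\colon G/e\to G/H$. The group $H$ acts on $q^*\mu$ over $\mu$, and $(\Gamma\Res\cP)(\mu)=\cP(q^*\mu)^H$. Restriction along $q^*\mu\to\mu$ defines a natural morphism $\eta\colon\cP\to\Gamma\Res\cP$, which is invertible on the image of $\Gamma$.
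\end{construction}

\begin{proposition}\label{prop:elm}
Let $C$ be a $G$-set and let $\sOp^G_C$ be the fibre of $\sOp^G$ over $C$. Then $\Gamma$ induces an equivalence $\sOp^G_C[W_{\sT}^{-1}]\simeq\sOp^{\Gamma C}_{\MM}[W^{-1}]$.
\end{proposition}
\begin{proof}
We first show that $\eta$ is invertible when $\cP$ is a free $\MM^{\Gamma C}$-operad in sets, with generators over coloured multimorphisms $\mu_j\colon U_j\to V_j$. Apply Construction \ref{con:trees} to $\MM^{\Gamma C}$, whose objects are the orbits over $C$. By (T1), we can regard $T^h$ and $\TT_1$ as presheaves on the category of these orbits.

Each $T^h$ is of the form $\Hom_{G,/C}(-,E^h)$ for a $G$-set $E^h$ over $C$. Indeed $E^0=C$, and inductively
\[
T^{h+1}(V)=*\sqcup\coprod_j\ \coprod_{V\to V_j}\Hom_{G,/C}(V\times_{V_j}U_j,E^h),
\]
where the maps $V\to V_j$ are over $C$ and the fibre product is coloured through $U_j$. As $V$ is an orbit, we can take for $E^{h+1}$ the disjoint union of $C$ and of the set of triples consisting of an index $j$, a point $v\in V_j$, and a lift of the colouring $\mu_j^{-1}(v)\to C$ to $E^h$. Passing to the union over $h$, we see that $q^*\colon\TT_1(G/H)\to\TT_1(G/e)^H$ is bijective for every orbit $G/H$ over $C$.

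By Theorem \ref{thm:free}(2), an element of $\cP(q^*\mu)^H$ consists of an $H$-fixed tree, which is thus $q^*\tau$ for a unique tree $\tau$, and of an $H$-equivariant isomorphism $q^*\mu\cong q^*\phi\tau$ over $G/e$. The latter is an $H$-equivariant colour-preserving bijection between the fibres of $\mu$ and $\phi\tau$ over $eH$. It is therefore the same as an isomorphism $\mu\cong\phi\tau$ over $G/H$. So $\cP(\mu)\to\cP(q^*\mu)^H$ is bijective, as claimed.

Now let $Q\to\id$ be the cofibrant replacement on $\sOp^{\Gamma C}_{\MM}$ given by the small object argument. In each simplicial degree, attaching a cell adjoins free generators, so $Q\cP$ is degreewise free. As $\Gamma$ and $\Res$ are computed degreewise, $\eta$ gives $Q\cong\Gamma\Res Q$. Hence $\Res Q$ preserves weak equivalences, and we have a natural weak equivalence $\Gamma\Res Q\to\id$. The natural map $\Res Q\Gamma\to\Res\Gamma\cong\id$ is also a weak equivalence, because its image under $\Gamma$ is $Q\Gamma\to\Gamma$. So $\Res Q$ induces an inverse of $\Gamma$ on the localizations.
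\end{proof}

\begin{theorem}\label{thm:G}
For every finite group $G$ and every transfer system $\sT$, the functor $\Gamma$ induces an equivalence
\[
\sOp^G[W_{\sT}^{-1}]\simeq\sopc{(\sO_G,\sT)}[W^{-1}].
\]
Both sides are therefore equivalent to $\Op^\infty_{(\sO_G,\sT)}$.
\end{theorem}
\begin{proof}
The functor $C\mapsto\Gamma C$ is fully faithful. Its essential image $\cA\subseteq\Psh(\sO_G)$ contains the representables and is closed under coproducts. The functor $N\Gamma\colon\sOp^G\to\Seg^{\cA}_{\MM}$ is a morphism of cartesian fibrations over $\cA$ that preserves cartesian morphisms. It is a localization on each fibre by Proposition \ref{prop:elm} and Corollary \ref{cor:fixed}. By (L1) and Proposition \ref{prop:global}, $LN\Gamma$ is a localization, and the class of morphisms that it inverts is $\Gamma^{-1}(W)=W_{\sT}$. We conclude by Theorems \ref{thm:rect} and \ref{thm:para}.
\end{proof}

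\begin{example}
Take $\sT=\sO_G$. The graph model structure on $\sOp^G$ is Quillen equivalent to Pereira's model structure on equivariant dendroidal sets \cite{BP3}. By Theorem \ref{thm:G}, both present the $G$-$\infty$-operads of Nardin and Shah.
\end{example}

\begin{example}
Take $\sT=\sO_G$ and $C=*$, and combine Proposition \ref{prop:elm} with Corollaries \ref{cor:fixed} and \ref{cor:flag}. The localization of one-coloured simplicial $G$-operads at the graph equivalences of Blumberg and Hill is then the $\infty$-category of objects $Y\in\CSeg_{(\sO_G,\sO_G)}$ with a chosen point of $Y(G/G)$, such that all the spaces of colours $Y(G/H)$ are connected.
\end{example}

\end{document}
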